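\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\E{\mathbb{E}}
\def\K{\mathbb{K}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathbf{X}}
\def\x{\mathbf{x}}
\def\bu{\mathbf{u}}
\def\1{\mathbf{1}}
\def\mM{\mathfrak{M}}
\def\mX{\mathfrak{X}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\Ai{\mathrm{Ai}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{A coupling proof of the strong Markov property\\
of determinantal processes with extended kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The determinantal processes with the extended sine, Airy and Bessel
kernels describe infinitely many noncolliding particles in equilibrium.
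Osada and Tanemura proved that they are reversible diffusions.
We give a short proof that treats the three cases together.
It rests on a Gronwall inequality, uniform in the number of particles,
for the distance $\sum_j|\arctan X_j-\arctan\tilde X_j|$ between two
finite systems driven by the same Brownian motions.
All that we use about the infinite systems is that they are the scaling
limits of the finite equilibrium ones. The ordinary Markov property and
the continuity of paths are obtained along the way.
\end{abstract}

\section{Introduction}

Brownian particles on the line that are conditioned not to meet move
like the eigenvalues of a Hermitian Brownian matrix \cite{Dys}, and
squared Bessel particles of index $\nu>-1$ can be conditioned in the
same way. Both systems, with or without a linear restoring force, obey a
stochastic differential equation (SDE) of the form
\begin{equation}\label{SDE}
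dX_j=\sqrt{a(X_j)}\,dB_j
+\Big\{b(X_j)+\sum_{k:\,k\ne j}\frac{a(X_j)}{X_j-X_k}\Big\}dt,
\qquad 1\le j\le N,
\end{equation}
with affine functions $a,b$ and independent Brownian motions $B_j$.
As $N\to\infty$ in the bulk, at the soft edge and at the hard edge, the
equilibrium systems converge to the determinantal processes
$(\Xi(t),\P_\star)$, $\star\in\{\sin,\Ai\}\cup\{J_\nu;\nu>-1\}$, with
the extended sine, Airy and Bessel kernels. Even the Markov property of
these limits is not evident. Particles that escape to infinity are
invisible in the vague topology, but they can still exert a force.

Katori and Tanemura constructed infinite systems from fixed initial
configurations, using correlation kernels built from entire functions
\cite{KT09,KT10,KT11a} and a representation by complex Brownian motions
\cite{KT13}. They proved the Markov property of $\P_\star$ in
\cite{KT11b}. On this basis Osada and Tanemura \cite[Theorem 2.1]{OT}
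established the {\it strong Markov property}. They showed, by estimating
displacements of tagged particles and sizes of clusters, that the paths
are continuous in an inductive limit topology for which the kernels
depend continuously on the initial configuration. They then applied the
theorem to identify the Dirichlet forms and infinite-dimensional SDEs of
the processes. For the Brownian system, Tsai \cite{Tsai} solved the
infinite-dimensional SDE in the bulk by comparing gaps, and Assiotis and
Li \cite{AL} have recently extended both the entire function method and
Tsai's method, obtaining among other results the Markov property for
explicit classes of initial configurations.

Our aim is to prove the theorem of Osada and Tanemura
(Theorem \ref{TH}) without any of this theory of infinite systems.
Every estimate is made for finite $N$, and the argument has two steps.

\smallskip
\noindent (i) The SDE (\ref{SDE}) preserves the order of initial data,
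and the drift of $\sum_j\arctan X_j$ is a quadratic function of the
single complex number $\sum_j(X_j-i)^{-1}$, where $i=\sqrt{-1}$.
These two facts give a Gronwall inequality for
$\sum_j|\arctan X_j-\arctan\tilde X_j|$ (Lemma \ref{L:stab}).

\smallskip
\noindent (ii) This sum is the $L^1$ distance between two counting
functions with respect to $dy/(1+y^2)$. In equilibrium the counting
function fluctuates by $O(|y|^{3/4})$ at most, which is integrable for
this measure. Hence the transition functions are close to
{\it vaguely equicontinuous} functions, uniformly in $N$ and along paths
(Proposition \ref{P:loc}). This property survives the limit and implies
the strong Markov property.

\smallskip
Several ingredients are borrowed. The passage from order preservation to
an $L^1$ estimate is the idea of Crandall and Tartar \cite{CT}. The
unweighted sum $\sum_j|X_j-\tilde X_j|$ is used for pathwise uniqueness
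at fixed $N$ in \cite{GM14}, and comparison of systems padded with
particles at $\pm\infty$ appears in \cite{AL}, following \cite{Tsai}.
The quadratic identity is a form of the Burgers, or loop, equation of
random matrix theory \cite{RS,Joh}. From \cite{OT} we keep the
application of the Lyons--Zheng decomposition to the finite reversible
systems, and the classical principle that continuity of the transition
function along paths gives the strong Markov property. What we add is
the weighted estimate (i) and its use in (ii).

Section 2 states the theorem and the three classical facts about finite
systems on which we rely. Section 3 contains the proof.

\section{Preliminaries and main result}

We write $\mM$ for the Polish space of locally finite point measures on
$\R$ with the vague topology, and $\langle\xi,f\rangle=\int f\,d\xi$.
On $\Omega=C([0,\infty),\mM)$ we have the coordinates $\Xi(t)$, the
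shifts $\theta_t$ and the $\sigma$-fields $\cF_t=\sigma(\Xi(s);s\le t)$.
Stopping times refer to the filtration $(\cF_{t+})$. A stopping time of
the completed filtration is almost surely equal to one of these, so
completion makes no difference below.

An $\mM$-valued process is {\it determinantal} with kernel $\K$ if its
multitime correlation functions are $\det[\K(t_j,x_j;t_k,x_k)]_{j,k}$.
Our kernels have the form
$$
\K_\star(s,x;t,y)=\1(s\le t)\int_{I}k(u)\,du-\1(s>t)\int_{I'}k(u)\,du
$$
with the following data.

\smallskip
\noindent (i) {\it Extended sine kernel}: $I=(0,1)$, $I'=(1,\infty)$,
$$k(u)=\pi^{-1}e^{u^2(t-s)/2}\cos\{u(y-x)\}.$$
(ii) {\it Extended Airy kernel}: $I=(0,\infty)$, $I'=(-\infty,0)$,
$$k(u)=e^{-u(t-s)/2}\Ai(u+x)\Ai(u+y).$$
(iii) {\it Extended Bessel kernel}, for particles in $[0,\infty)$:
$I=(0,1)$, $I'=(1,\infty)$,
$$k(u)=e^{2u(t-s)}J_\nu(2\sqrt{ux})J_\nu(2\sqrt{uy}).$$
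The one-time distribution $\mu_\star$ is the determinantal point process
with the sine, Airy or Bessel kernel.

\begin{thm}\label{TH}
For every $\star\in\{\sin,\Ai\}\cup\{J_\nu;\nu>-1\}$, the kernel
$\K_\star$ defines a reversible diffusion, in the following sense.

\noindent {\rm (i)} The determinantal process has a continuous version.
Its law $\P_\star$ on $\Omega$ is stationary, and is invariant under
time reversal on every interval $[0,T]$.

\noindent {\rm (ii)} There are a Borel set $\mX\subset\mM$ with
$\mu_\star(\mX)=1$ and a Borel family of laws $\P_\star^\xi$,
$\xi\in\mX$, on $\Omega$ such that
$\P_\star=\int\P_\star^\xi\,\mu_\star(d\xi)$ and $\P_\star^\xi$-almost
every path starts at $\xi$ and never leaves $\mX$.

\noindent {\rm (iii)} If $P=\P_\star$, or $P=\P_\star^\xi$ with
$\xi\in\mX$, then for every stopping time $\tau$
\begin{equation}\label{SM}
P(\theta_\tau\in\cdot\mid\cF_{\tau+})=\P_\star^{\Xi(\tau)}
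\qquad P\mbox{-a.s. on }\{\tau<\infty\}.
\end{equation}
\end{thm}

\noindent{\bf Remark.} The set $\mX$ is not explicit. Since
disintegrations are unique, our $\P_\star^\xi$ agrees for
$\mu_\star$-a.e.\ $\xi$ with the law denoted by the same symbol in
\cite{OT}.

\medskip
From now on $\star$ is fixed, and we take in (\ref{SDE})
\begin{equation}\label{ab}
\begin{array}{lll}
a(x)=1,& b(x)=-x/(2N)&\mbox{if }\star=\sin,\\[1mm]
a(x)=1,& b(x)=-x/(2N^{1/3})-N^{1/3}\quad&\mbox{if }\star=\Ai,\\[1mm]
a(x)=4x,\quad& b(x)=2(\nu+1)-2x/N&\mbox{if }\star=J_\nu .
\end{array}
\end{equation}
We put $\gamma=-b'>0$. The particles live in $E=\R$ in the first two
cases and in $E=[0,\infty)$ in the third. A point $\x$ of
$W_N=\{\x\in E^N;x_1<\dots<x_N\}$ is identified with
$\xi=\sum_j\delta_{x_j}$. We use the following facts.

\medskip
\noindent{\bf (F1)} From each $\xi\in W_N$ the SDE (\ref{SDE}) has a
pathwise unique strong solution, which stays in $W_N$ for all time.
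In particular its laws $P^N_\xi$ on $\Omega$ form a Markov family.
See \cite[Section 4.3]{AGZ} and \cite{GM13,GM14}; the restoring force is
added by a deterministic change of space and time variables.

\medskip
\noindent{\bf (F2)} The solution is reversible with respect to the
Gaussian or Laguerre unitary ensemble
$$
\mu^N(d\x)\propto\prod_{j<k}(x_j-x_k)^2\prod_j w(x_j)\,d\x,\qquad
w(x)=\frac1{a(x)}\exp\int^x\frac{2b}{a}.
$$
This ensemble is determinantal with kernel
$\sum_{n<N}\varphi_n(x)\varphi_n(y)$, where the $\varphi_n/\sqrt w$ are
the orthonormal polynomials of $w$. See \cite{AGZ,KT07}.

\medskip
\noindent{\bf (F3)} The finite-dimensional distributions of
$P^N=\int P^N_\xi\mu^N(d\xi)$ converge to those of the determinantal
process with kernel $\K_\star$. These are the classical scaling limits
of the extended Hermite and Laguerre kernels, by which the $\K_\star$
were introduced; see \cite{FNH,TW,KT07} and \cite[Section 5.2]{KT11c}.
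(In the normalization (\ref{ab}) the finite kernel is
$\sum_{n<N}e^{\gamma n(t-s)}\varphi_n(x)\varphi_n(y)$ for $s\le t$, and
minus the sum over $n\ge N$ for $s>t$. The variable $u$ corresponds to
$n=Nu^2$, $n=N-N^{1/3}u$ and $n=Nu$, respectively.)

\section{Proof of the theorem}

We write $E^N$ for expectation under $P^N$ or $\mu^N$, and $E^N_\xi$ for
expectation under $P^N_\xi$. Constants $C$ may change from line to line
but never depend on $N$. Throughout,
$$
h(x)=\arctan x,\qquad c(z)=b(z)-\frac{a'}2,\qquad
S_\x(z)=\sum_j\frac1{x_j-z}.
$$

\subsection{Some estimates for the equilibrium measures}

Let $\cL$ be the generator of (\ref{SDE}). For complex $z\notin E$ we
have the identity
\begin{equation}\label{loop}
\cL\sum_j\log(x_j-z)=-\frac12a(z)S_\x(z)^2+c(z)S_\x(z)-\gamma N .
\end{equation}
To see this, insert $a(x_j)=a(z)+a'\cdot(x_j-z)$ and
$b(x_j)=b(z)-\gamma(x_j-z)$. The second derivatives contribute
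$-\frac12a(z)\sum_j(x_j-z)^{-2}-\frac12a'S_\x(z)$, the drift $b$
contributes $b(z)S_\x(z)-\gamma N$, and the interaction, symmetrized in
$j$ and $k$, contributes
$-\frac12a(z)\sum_{j\ne k}(x_j-z)^{-1}(x_k-z)^{-1}$.

For fixed $N$ and $z$, the stationary process $\sum_j\log(X_j(t)-z)$ is
integrable and has bounded drift and diffusion coefficients. Therefore
{\it the right-hand side of {\rm(\ref{loop})} has mean zero under
$\mu^N$}. We shall also use the bound
\begin{equation}\label{var}
E^N\big|\langle\xi,f\rangle-E^N\langle\xi,f\rangle\big|^2
\le E^N\langle\xi,|f|^2\rangle
\end{equation}
for bounded complex $f$. It holds because, by (F2), the right-hand side
exceeds the left by $\sum_{m,n<N}|\int f\varphi_m\varphi_n\,dx|^2$.

\begin{lem}\label{L:mom}
Put $\Lambda(\x)=|a(i)S_\x(i)-c(i)|+4$. Then
$$
E^N\xi([-y,y])\le4y^{3/2}\quad(y\ge1),\qquad
E^N\langle\xi,h'\rangle\le C,\qquad E^N\Lambda\le C .
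$$
\end{lem}

\begin{proof}
The second bound follows from the first, as $h'(x)=1/(1+x^2)$.
Let $y\ge1$, and note that $yv^2\le1+v$ implies $v\le2y^{-1/2}$.

Suppose $\star\in\{\sin,\Ai\}$. Put $U=S_\x(iy)-b(iy)$ and
$v=E^N\sum_j(x_j^2+y^2)^{-1}$. By (\ref{loop}),
$E^N[U^2]=b(iy)^2-2\gamma N$, which is $-\gamma^2y^2-1$ for $\star=\sin$
and $-\gamma^2y^2+iy$ for $\star=\Ai$. Moreover
${\rm Im}\,E^NU=y(v+\gamma)$, and $E^N|U-E^NU|^2\le v$ by (\ref{var}).
Thus
$$
y^2(v+\gamma)^2\le|E^NU|^2\le|E^N[U^2]|+v\le\gamma^2y^2+y+v .
$$
Hence $yv^2\le1+v$, and $E^N\xi([-y,y])\le2y^2v\le4y^{3/2}$.
For $y=1$ we also get $E^N|U|^2\le\gamma^2+1+2v\le6$, which bounds
$E^N\Lambda$.

Suppose $\star=J_\nu$, and put $v=E^NS_\x(-y)>0$. By (\ref{loop}),
$$
yv^2\le yE^N[S_\x(-y)^2]=1-(\nu+y/N)v\le1+v .
$$
It remains to note that $\xi([0,y])\le2yS_\x(-y)$,
$|S_\x(i)|\le\sqrt2\,S_\x(-1)$ and $|c(i)|\le2|\nu|+2$.
\end{proof}

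\subsection{Stability of non-equilibrium dynamics}

With $\chi(x)=\min\{1,(1-x)^+\}$, we define the counting function of
$\xi\in\mM$ and, for $1\le R\le\infty$, a pseudo-distance by
$$
H_\xi(y)=\int\{\1(x\le y)-\chi(x)\}\,\xi(dx),\qquad
d_R(\xi,\eta)=\int_{-R}^R|H_\xi(y)-H_\eta(y)|\,h'(y)\,dy .
$$
The integrand defining $H_\xi(y)$ is bounded by $1$ and vanishes for
$|x|>|y|\vee1$. If $\xi_k\to\xi$ vaguely, then $H_{\xi_k}\to H_\xi$
locally boundedly off the atoms of $\xi$. So $d_R(\xi_k,\xi)\to0$
whenever $R<\infty$.

Fix a countable set $\cD$ of nonnegative functions in $C_0^\infty(\R)$
such that each nonnegative continuous function of compact support is a
uniform limit of elements of $\cD$ supported in a common compact set.
Let $\cC$ be the countable set of continuous functions on $\Omega$ of
the form
\begin{equation}\label{test}
F=\exp\Big\{-\sum_{k=1}^m\langle\Xi(t_k),f_k\rangle\Big\},\qquad
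m\ge0,\ f_k\in\cD,\ t_k\in\Q_+=\Q\cap[0,\infty),
\end{equation}
and for $r\in\Q_+$ let $\cC_r$ consist of those with all $t_k\le r$.
These classes are closed under products, and they generate the Borel
$\sigma$-field of $\Omega$ and $\cF_r$, respectively. We put
$g^N_F(\xi)=E^N_\xi F$. The next lemma is the key to the proof.

\begin{lem}\label{L:stab}
For $F\in\cC_T$ there is a constant $C_F$ such that, for all $N$, all
$\xi,\eta\in W_N$ and all $K>0$,
$$
|g^N_F(\xi)-g^N_F(\eta)|\le C_Fe^Kd_\infty(\xi,\eta)+\kappa(\xi),
\qquad
\kappa(\xi)=P^N_\xi\Big(\int_0^T\Lambda(\Xi(s))\,ds>K\Big).
$$
\end{lem}

\begin{proof}
{\it The coupling.} The function
$\Delta(y)=\xi((-\infty,y])-\eta((-\infty,y])$ is bounded and
integer-valued, and differs from $H_\xi-H_\eta$ by a constant. The map
$\lambda\mapsto\int|\Delta-\lambda|h'dy$ is affine between consecutive
integers, so it attains its minimum at some $\ell\in\Z$. Label the
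points of $\xi$ in increasing order by $1,\dots,N$, and those of $\eta$
by $\ell+1,\dots,\ell+N$. Let $\X$ and $\tilde\X$ be the solutions from
these points, where in both systems the particle with label $j$ is
driven by $B_j$. Extend both to sequences indexed by $\Z$, with the
constant entries $-\infty$ on the left and $+\infty$ on the right.
We agree that $1/(\pm\infty)=0$ and $h(\pm\infty)=\pm\pi/2$. Put
$$
D(t)=\sum_{j\in\Z}|h(X_j(t))-h(\tilde X_j(t))| ,
$$
a sum with at most $N+|\ell|$ nonzero terms. For a.e.\ $y$, the number
of $j$ such that $y$ lies between $X_j(0)$ and $\tilde X_j(0)$ is
$|\Delta(y)-\ell|$. Hence
\begin{equation}\label{D0}
D(0)=\int|\Delta-\ell|\,h'\,dy\le d_\infty(\xi,\eta).
\end{equation}

{\it The drift of $D$.} By It\^o's formula,
$dh(X_j)=\sigma(X_j)dB_j+\beta_j(\X)dt$, where $\sigma=\sqrt{|a|}\,h'$,
$$
\beta_j(\x)=\Big(\frac12ah''+bh'\Big)(x_j)
+(ah')(x_j)\sum_{k:\,k\ne j}\frac1{x_j-x_k},
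$$
and both coefficients are $0$ if $x_j=\pm\infty$. Since
$|(\sigma^2)'|\le Ch'$ a.e., we have
$$
(\sigma(x)-\sigma(\tilde x))^2\le|\sigma(x)^2-\sigma(\tilde x)^2|
\le C|h(x)-h(\tilde x)| .
$$
So $Y=h(X_j)-h(\tilde X_j)$ satisfies $d\langle Y\rangle\le C|Y|dt$,
and therefore has no local time at $0$ \cite[Lemma IX.3.3]{RY}.
By Tanaka's formula, $D$ is a continuous local martingale plus
$\int_0^t\alpha\,ds$, where, with $\x=\X(s)$ and $\tilde\x=\tilde\X(s)$,
$$
\alpha=\sum_j{\rm sgn}\{h(x_j)-h(\tilde x_j)\}\,
\{\beta_j(\x)-\beta_j(\tilde\x)\}.
$$

Let $\bu=(x_j\vee\tilde x_j)_{j\in\Z}$. Its finite entries again form a
point of $W_N$. The function $1/(x_j-x_k)$ increases with $x_k$ on either
side of $x_j$. Hence $\beta_j(\x)\le\beta_j(\bu)$ if $u_j=x_j$, and
likewise $\beta_j(\tilde\x)\le\beta_j(\bu)$ if $u_j=\tilde x_j$.
In every case the $j$th term of $\alpha$ is thus at most
$2\beta_j(\bu)-\beta_j(\x)-\beta_j(\tilde\x)$.
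Now ${\rm Im}\log(x-i)-h(x)$ is constant, so (\ref{loop}) gives
$$
\sum_j\beta_j(\x)={\rm Im}\,q(S_\x(i)),\qquad
q(z)=-\frac12a(i)z^2+c(i)z .
$$
Consequently
$$
\alpha\le|q(S_\bu(i))-q(S_\x(i))|+|q(S_\bu(i))-q(S_{\tilde\x}(i))| .
$$
The derivative of $(x-i)^{-1}$ has modulus $h'(x)$, and therefore
$$
|S_\bu(i)-S_\x(i)|+|S_\bu(i)-S_{\tilde\x}(i)|
\le\sum_j\{2h(u_j)-h(x_j)-h(\tilde x_j)\}=D .
$$
In particular all three points lie in the disc of radius $D$ about
$S_\x(i)$. If $D\le1$, then $|q'|\le\Lambda(\x)$ on this disc, because
$|q''|\le4$. We conclude that
\begin{equation}\label{drift}
\alpha\le\Lambda(\x)D\qquad\mbox{whenever }D\le1 .
\end{equation}

{\it Gronwall's argument.} Let $V(t)=\int_0^t\Lambda(\X(s))ds$.
By (\ref{drift}), the process $e^{-V}D$, stopped when $D$ first enters
$[1,\infty)$, is a nonnegative local supermartingale, hence a
supermartingale. It dominates $e^{-V}(D\wedge1)$, so that
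\begin{equation}\label{gron}
\E\big[e^{-V(t)}(D(t)\wedge1)\big]\le D(0),\qquad t\ge0 .
\end{equation}
Each $f_k$ in (\ref{test}) vanishes at $\pm\infty$, and $f_k'/h'$ is
bounded. Thus the values of $F$ on the two paths differ by at most a
constant, depending only on $F$, times $\sum_k(D(t_k)\wedge1)$. On
$\{V(T)\le K\}$ we apply (\ref{gron}) and (\ref{D0}), and on the
complement we use $0\le F\le1$.
\end{proof}

\subsection{Path properties of the finite systems}

We recall the estimate of Lyons and Zheng \cite{LZ}, with its proof.

\begin{lem}\label{L:LZ}
Let $\Phi$ be a Lipschitz function on $\R^N$, and put
$\Gamma(\Phi)=\sum_ja(x_j)(\partial_j\Phi)^2$. For $p\ge2$,
$$
E^N\sup_{t\le T}|\Phi(\X(t))-\Phi(\X(0))|^p
\le C_pT^{p/2}E^N[\Gamma(\Phi)^{p/2}] .
$$
\end{lem}

\begin{proof}
As $\mu^N$ has a density and moments of all orders, we may mollify and
assume that $\Phi$ is smooth. The local martingale
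$M(t)=\Phi(\X(t))-\Phi(\X(0))-\int_0^t\cL\Phi(\X(s))ds$ has bracket
$\int_0^t\Gamma(\Phi)(\X(s))ds$. Let $\hat M$ be the same functional of
the path $\X(T-\cdot)$. It has the law of $M$ by (F2), and
$$
2\{\Phi(\X(t))-\Phi(\X(0))\}=M(t)+\hat M(T-t)-\hat M(T).
$$
The claim follows from the Burkholder--Davis--Gundy and Jensen
inequalities and stationarity.
\end{proof}

\begin{prop}\label{P:loc}
For each $F\in\cC$ and $n\in\N$ there is a vaguely equicontinuous family
of functions $G^N_{F,n}:\mM\to[0,1]$, $N\in\N$, such that
\begin{equation}\label{loc}
E^N\sup_{r\in\Q\cap[0,n]}|g_F^N-G^N_{F,n}|(\Xi(r))\le2^{-n}
\qquad\mbox{for all }N .
\end{equation}
\end{prop}

\begin{proof}
Let $F\in\cC_T$, $K>0$ and $1\le R<\infty$. Put $A=C_Fe^K$ and
$$
\Phi(\xi)=\int_{|y|>R}|H_\xi(y)-\bar H(y)|\,h'(y)\,dy,\qquad
\bar H(y)=\int H_\eta(y)\,\mu^N(d\eta).
$$
For $\xi\in\mM$ define
$$
G^N(\xi)=1\wedge\inf_{\eta\in W_N}
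\big\{g_F^N(\eta)+A\Phi(\eta)+Ad_R(\xi,\eta)\big\}.
$$
These functions are $A$-Lipschitz for $d_R$, hence vaguely
equicontinuous. We claim that
\begin{equation}\label{gG}
|g_F^N-G^N|\le A\Phi+\kappa\qquad\mbox{on }W_N .
\end{equation}
The upper bound for $G^N$ comes from the choice $\eta=\xi$. The lower
bound comes from Lemma \ref{L:stab} and
$d_\infty(\xi,\eta)\le d_R(\xi,\eta)+\Phi(\xi)+\Phi(\eta)$.

By the Markov property of the finite system, for $r\le n$
$$
\kappa(\Xi(r))\le
P^N\Big(\int_0^{n+T}\Lambda(\Xi(s))\,ds>K\ \Big|\ \cF_r\Big)
\quad\mbox{a.s.}
$$
Doob's $L^2$ inequality, Markov's inequality and Lemma \ref{L:mom} yield
\begin{equation}\label{kappa}
E^N\sup_{r\in\Q\cap[0,n]}\kappa(\Xi(r))\le C\sqrt{(n+T)/K}.
\end{equation}

By (\ref{var}) and Lemma \ref{L:mom}, the variance of $H_\xi(y)$ is at
most $4|y|^{3/2}$ for $|y|\ge1$. Hence $E^N\Phi\le16R^{-1/4}$.
As a function of $\x\in\R^N$, $\Phi$ is Lipschitz with
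$$
|\partial_j\Phi|\le h'(x_j)\1(|x_j|>R)+\frac2R\,\1(0<x_j<1)
\quad\mbox{a.e.}
$$
Thus $\Gamma(\Phi)\le CR^{-1}\langle\xi,h'\rangle$, and
Lemmas \ref{L:mom} and \ref{L:LZ} with $p=2$ give
\begin{equation}\label{tail}
E^N\sup_{r\le n}\Phi(\Xi(r))\le16R^{-1/4}+C\sqrt{n/R}.
\end{equation}
In view of (\ref{gG})--(\ref{tail}), we obtain (\ref{loc}) by choosing
first $K$ and then $R$ large, independently of $N$.
\end{proof}

\subsection{Proof of Theorem \ref{TH}}

{\it Step 1: continuity and reversibility.}
For $f\in\cD$, Lemma \ref{L:LZ} with $p=4$, (\ref{var}) and
Lemma \ref{L:mom} give
$$
E^N|\langle\Xi(t),f\rangle-\langle\Xi(s),f\rangle|^4
\le C|t-s|^2E^N[\langle\xi,a(f')^2\rangle^2]\le C_f|t-s|^2 ,
$$
and $E^N\langle\xi,f\rangle\le C_f$. The map
$\xi\mapsto(\langle\xi,f\rangle)_{f\in\cD}$ embeds $\mM$ as a closed
subset of $\R^{\cD}$, so $\{P^N\}$ is tight on $\Omega$ by Kolmogorov's
criterion. By (F3) it converges weakly to a law $\P_\star$ which is
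determinantal with kernel $\K_\star$. Stationarity and reversibility
pass to the limit. This proves (i).

\medskip
\noindent{\it Step 2: the limit of the transition functions.}
Fix $F\in\cC$. By the Arzel\`a--Ascoli theorem there is a subsequence of
$N$ along which, for every $n$, $G^N_{F,n}$ converges to a continuous
function $G_{F,n}$ uniformly on compact subsets of $\mM$. In particular
$G^N_{F,n}(\xi_N)\to G_{F,n}(\xi)$ whenever $\xi_N\to\xi$. We pass to
the limit with the help of Skorokhod's representation. From (\ref{loc})
for $n$ and $n+1$, and Fatou's lemma,
\begin{equation}\label{cauchy}
\E_\star\sup_{t\le n}|G_{F,n+1}-G_{F,n}|(\Xi(t))\le2^{1-n}.
\end{equation}
For $r\in\Q\cap[0,n]$ and $Z\in\cC_r$ we have
$E^N[Z\cdot F\circ\theta_r]=E^N[Zg^N_F(\Xi(r))]$, so (\ref{loc}) also
gives
\begin{equation}\label{almost}
\big|\E_\star[Z\cdot F\circ\theta_r]-\E_\star[Z\,G_{F,n}(\Xi(r))]\big|
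\le2^{-n}.
\end{equation}

Put $g_F=\limsup_nG_{F,n}$. Let $\Omega_0$ be the Borel set of paths for
which $G_{F,n}(\Xi(t))$ converges locally uniformly in $t$, for every
$F\in\cC$. The shifts map $\Omega_0$ into itself, and
{\it $t\mapsto g_F(\Xi(t))$ is continuous for every path in $\Omega_0$}.
Call a law $P$ on $\Omega$ {\it admissible} if $P(\Omega_0)=1$ and
\begin{equation}\label{adm}
E_P[Z\cdot F\circ\theta_r]=E_P[Z\,g_F(\Xi(r))],\qquad
F\in\cC,\ r\in\Q_+,\ Z\in\cC_r .
\end{equation}
By (\ref{cauchy}) and (\ref{almost}), $\P_\star$ is admissible.

\medskip
\noindent{\it Step 3: stopping times.}
Let $P$ be admissible. By the monotone class theorem, (\ref{adm}) holds
for all bounded $\cF_r$-measurable $Z$. Let $\tau$ be a stopping time,
let $B\in\cF_{\tau+}$ be contained in $\{\tau<\infty\}$, and put
$\tau_k=2^{-k}(\lfloor2^k\tau\rfloor+1)$. Since
$B\cap\{\tau_k=r\}\in\cF_r$, summing over $r$ gives
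$E_P[\1_BF\circ\theta_{\tau_k}]=E_P[\1_Bg_F(\Xi(\tau_k))]$.
Both $F\circ\theta_t$ and $g_F(\Xi(t))$ are a.s.\ continuous in $t$.
Letting $k\to\infty$, we obtain
\begin{equation}\label{SMF}
E_P[F\circ\theta_\tau\mid\cF_{\tau+}]=g_F(\Xi(\tau))
\quad\mbox{a.s. on }\{\tau<\infty\},\qquad F\in\cC .
\end{equation}
This is the strong Markov property. It remains to put it in the form
(ii), (iii).

\medskip
\noindent{\it Step 4: the family $\P_\star^\xi$.}
The map $\iota:Q\mapsto(E_QF)_{F\in\cC}$ is a continuous injection of
the Polish space of laws on $\Omega$ into $[0,1]^{\cC}$. By the
Lusin--Souslin theorem \cite[15.1, 15.2]{Kec}, its image and its inverse
are Borel. Define $\P_\star^\xi=\iota^{-1}((g_F(\xi))_{F\in\cC})$ when
this point is in the image, and $\P_\star^\xi=\P_\star$ otherwise.
By (\ref{SMF}), a regular conditional law of $\theta_\tau$ given
$\cF_{\tau+}$ is a.s.\ equal to $\P_\star^{\Xi(\tau)}$ on
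$\{\tau<\infty\}$. Thus (\ref{SM}) holds for every admissible $P$.

Let $\mX$ be the set of $\xi$ such that $\P_\star^\xi$ is admissible and
$\P_\star^\xi(\Xi(0)=\xi)=1$. It is defined by countably many Borel
conditions, and (iii) holds for it. Let $P$ be admissible and $\tau$
bounded. The conditional law $\P_\star^{\Xi(\tau)}$ of $\theta_\tau$ is
a.s.\ carried by paths in $\Omega_0$ that start at $\Xi(\tau)$. It a.s.\
satisfies (\ref{adm}), by (\ref{SMF}) at the stopping times $\tau+r$.
Hence $P(\Xi(\tau)\in\mX)=1$.

Taking $P=\P_\star$ and $\tau=0$, we find $\mu_\star(\mX)=1$ and
$\P_\star=\int\P_\star^\xi\mu_\star(d\xi)$. Finally, under any
admissible $P$ the optional process $\1(\Xi(t)\notin\mX)$ vanishes a.s.\
at each bounded stopping time. By the section theorem
\cite[Theorem IV.5.5]{RY}, it a.s.\ vanishes for all $t$. This proves
(ii). \qed

\end{document}
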